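\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NAP}{NAP}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Free resolutions for algebras over set operads]{Free resolutions via Gr\"obner bases\\ for algebras over set operads}
\author{Claude}
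\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Khoroshkin showed that a Gr\"obner basis of an associative algebra or a shuffle operad gives rise to a combinatorial free resolution. We prove such a theorem for algebras over an arbitrary weight graded coloured operad in sets, and over filtered deformations of such operads. The generators of the resolution are cubes of minimal common multiples of leading terms. For basic-set operads, we compute the homology of monomial algebras and determine exactly when two features of the classical theory survive. The inclusion--exclusion complex is always free if and only if the decomposition posets are lattices. For operads generated in weight one, quadratic Gr\"obner bases imply Koszulness if and only if these posets are totally semimodular. Applications include properads, PROPs, wheeled properads, modular operads, dialgebras and pre-Lie algebras.
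\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

A Gr\"obner basis degenerates an algebra to one with monomial relations, and a resolution of the degeneration can be perturbed to a resolution of the algebra. For modules over associative algebras, this is due to Anick~\cite{Anick}. Dotsenko and Khoroshkin \cite{DK1,DK2} obtained resolutions by free dg objects, for associative algebras and for shuffle operads. Their complex is spanned by monomials in which a set of occurrences of leading terms is marked, and its differential erases the marks one at a time. It is acyclic by inclusion--exclusion. It is free because a marked monomial falls apart into clusters in exactly one way.

Later work has treated one kind of algebra at a time. Tamaroff~\cite{Tamaroff} found the minimal models of monomial associative algebras. Polygraphic resolutions are known for associative algebras~\cite{GHM}, shuffle operads~\cite{MR} and operated algebras~\cite{LM}. Khoroshkin~\cite{Kh1} recently carried the inclusion--exclusion resolution over to dioperads, and pointed out in~\cite{Kh2} that comparable tools are missing for properads. Extensions to several other kinds of algebras, dialgebras among them, are anticipated in~\cite{DK1}. We shall see that for dialgebras the literal extension is false: clusters are not unique, and the complex is not free.

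In this paper we prove one theorem for all kinds of algebras in which operations take monomials to monomials. Such a kind is described by a coloured operad in sets. We assume only that the operad is weight graded, has no constants, and has finite groups of invertible operations. No cancellation, quadraticity or Koszulness is required. When occurrences of relations have several minimal common multiples, we record a choice of one for every subfamily of the occurrences. The resulting cubes span a free resolution of any monomial algebra (Theorem~\ref{th:mon}). Our main result, Theorem~\ref{th:main}, is that this resolution deforms to a resolution of any algebra with a Gr\"obner basis. The operad may be deformed at the same time, which covers some operads that are not set-theoretic, such as that of pre-Lie algebras. For associative algebras and shuffle operads we get back the resolutions of~\cite{DK1}.

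For basic-set operads, the decompositions of an operation form a poset, and the homology of a monomial algebra is that of an upper set in this poset (Theorem~\ref{th:hom}). We then find the exact range of the classical statements. The inclusion--exclusion complex is free for all monomial algebras precisely when the posets are lattices (Proposition~\ref{prop:lattice}). If the operad is generated in weight one, then the PBW criterion, known from Priddy~\cite{Priddy} for algebras and Hoffbeck~\cite{Hoffbeck} for operads, holds precisely when the posets are totally semimodular (Theorem~\ref{th:pbw}). The same condition is equivalent to the linear bound on the weights of syzygies. The two conditions are independent: properads satisfy only the first, and dialgebras only the second.

Several ideas are borrowed. Indexing cells by multiple critical branchings goes back to Guiraud and Malbos~\cite{GM2}, and the use of common multiples to Dehornoy and Lafont~\cite{DL}. Our choice of a filler for every subfamily imitates Verdier's hypercoverings. The perturbation argument is that of \cite{Anick,DK1}, adapted to partial orders and symmetries; see also~\cite{DT}. Theorem~\ref{th:hom} is modelled on the lcm-lattice formula of~\cite{GPW}, and decomposition posets come from \cite{MY,Vallette}.

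The results have limits. We do not cover all linear operads; for instance, we make no claim about Lie algebras. Our Gr\"obner bases must respect the invertible operations, and we prove their existence only for total monomial orders. The resolutions are in general not minimal.

\subsection{Outline of the paper}

Section~\ref{sec:res} constructs the resolution for monomial algebras, compares it with the inclusion--exclusion complex, computes its homology, and deforms it. Section~\ref{sec:appl} contains the theorem on the PBW criterion and the applications to particular kinds of algebras.

The ground field $\kk$ has characteristic zero. All algebras, operads, properads etc.\ to be resolved are non-unital.

\section{Algebras over set operads}\label{sec:res}

\subsection{Types and monomials}

\begin{definition}
A \emph{type} is a coloured symmetric operad $\cP$ in sets, without nullary operations, whose operations have a non-negative integer \emph{weight} such that
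\begin{itemize}
\item[-] the weight is invariant under permutations of inputs and additive under composition;
\item[-] the operations of weight zero are exactly the invertible unary ones;
\item[-] the invertible operations from a colour to itself form a finite group.
\end{itemize}
\end{definition}

\begin{example}
Associative and commutative algebras are algebras over types with one colour, the weight being the arity minus one. For shuffle operads, dioperads, wheeled properads and modular operads, an operation is a connected graph of the appropriate kind whose vertices are its inputs, and the weight is the number of internal edges. For PROPs, an operation is a non-empty directed acyclic graph in which every edge meets a vertex, and the weight is the number of vertices minus one. Connected graphs give properads, and planar string diagrams give strict monoidal categories. In all these examples, quadratic relations have weight one.
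\end{example}

We work in the category $\FF$ attached to $\cP$, as in~\cite{KW}. Its objects are finite families of colours $\ba=(a_i)_{i\in I}$. A morphism $(a_i)_{i\in I}\to(b_j)_{j\in J}$ consists of a map $\varphi\colon I\to J$ and of operations $(a_i)_{\varphi(i)=j}\to b_j$, called its \emph{components}. An operation is thus a morphism $\ba\to c$ to a single colour. The weight of a morphism is the sum of the weights of its components, and it is zero exactly for isomorphisms. Automorphism groups in $\FF$ are finite. If the target of a morphism is written as a disjoint union, then the source and the morphism split accordingly.

Let $\GG$ be the groupoid of invertible unary operations. A \emph{collection} is a functor on $\GG$. The free algebra on a collection $W$ of graded vector spaces is
\begin{equation}\label{eq:free}
\cP(W)(c)=\colim_{\ba\to c}\ \bigotimes_i W(a_i),
\end{equation}
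where the colimit is over the groupoid of operations with output $c$ and isomorphisms of their sources. A \emph{free resolution} of an algebra $R$ is a dg algebra $(\cP(W),D)$, with $W$ in non-negative degrees, whose homology is $R$ placed in degree zero. It is a cofibrant replacement for the model structure of~\cite{Hinich}. So the homology of $W$ with respect to the linear part of $D$ depends only on $R$. This is the \emph{Quillen homology} $H^Q(R)$.

Fix a collection of sets $X$, and put $X(\ba)=\prod_iX(a_i)$. A \emph{monomial} of colour $c$ is an isomorphism class of pairs $(p,x)$ with $p\colon\ba\to c$ and $x\in X(\ba)$. Its weight is that of $p$. The group $\Aut(p,x)$ is finite. Monomials form a basis of the free algebra on $\kk X$, which we denote by $\cP(X)$, and operations take monomials to monomials.

Fix also a $\GG$-stable set $G$ of monomials of positive weight. A morphism $\ba\to\bb$ is a \emph{step} for $x\in X(\ba)$ if exactly one of its components is non-invertible, and that component evaluated on the relevant entries of $x$ belongs to $G$. A \emph{relation divisor} of $(p,x)$ is a factorisation of $p$ whose first arrow is a step. A monomial without relation divisors is \emph{normal}. The remaining monomials span the ideal $(G)$.

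\subsection{The branching resolution for monomial algebras}

A cocone over a diagram in $\FF$ is \emph{minimal} if it is not obtained from another cocone by composing with a non-invertible morphism. By additivity of weights, a cocone is minimal as soon as one of its arrows is invertible. If the apex is a disjoint union, then the diagram and the cocone split into parts, and the cocone is minimal if and only if all the parts are.

\begin{definition}
Let $Q$ be a finite set. A \emph{branching} indexed by $Q$ is a functor $I\mapsto B_I$ from the poset of subsets of $Q$ to $\FF$, together with $x\in X(B_\varnothing)$, such that
\begin{itemize}
\item[(B1)] $B_\varnothing\to B_{\{i\}}$ is a step for $x$, for every $i\in Q$;
\item[(B2)] the cocone $(B_J\to B_I)_{J\subsetneq I}$ is minimal whenever $|I|\ge2$.
\end{itemize}
A \emph{marked monomial} of colour $c$ is a branching with a morphism $B_Q\to c$. It is \emph{critical} if this morphism is invertible. Its underlying monomial is the class of $(B_\varnothing\to c,\,x)$.
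\end{definition}

An isomorphism of marked monomials is a bijection of the index sets together with an isomorphism of functors that respects $x$ and the morphism to $c$. Let $\det Q$ be the top exterior power of $\kk^Q$, placed in homological degree $|Q|$. We define $A_G(c)$ as the colimit of $\det Q$ over the groupoid of marked monomials of colour~$c$. In other words, $A_G$ is spanned by marked monomials with $Q=\{1,\dots,q\}$, and isomorphic ones are identified up to the sign of the bijection. The critical ones span a collection $W_G$. The differential is
\[
dB=\sum_{i=1}^q(-1)^{i-1}\partial_iB,
\]
where $\partial_iB$ is the restriction of $B$ to the subsets not containing $i$. It preserves the underlying monomial, so $A_G=\bigoplus_TA_G^T$ as a complex.

Let $p\colon(c_j)\to c$ be an operation, and let $B^j$ be marked monomials of colours $c_j$ indexed by $Q_j$. We define $B=p((B^j))$ by
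\begin{equation}\label{eq:prod}
Q=\bigsqcup_jQ_j,\qquad B_I=\bigsqcup_jB^j_{I\cap Q_j},
\end{equation}
with the morphism $B_Q\to(c_j)\to c$ and the identification $\det Q=\bigotimes_j\det Q_j$. Condition (B1) is clear. For (B2), consider the $j$-th part of the cocone at $I$. If $I\subset Q_j$, it is minimal by assumption. Otherwise $I\cap Q_j$ is a proper subset of $I$, so one of its arrows is an identity. Restricting \eqref{eq:prod} to $Q\setminus\{i\}$ affects only the factor containing~$i$. Hence $A_G$ is a dg $\cP$-algebra.

\begin{theorem}\label{th:mon}
For every type $\cP$, the dg algebra $(A_G,d)$ is a free resolution of $\cP(X)/(G)$. It is freely generated by $W_G$.
\end{theorem}

We prove acyclicity in a slightly more general form. For any morphism $p\colon\ba\to\bb$ and $x\in X(\ba)$, let $C(p,x)$ be the complex defined like $A_G$, from branchings with $B_\varnothing=\ba$ labelled by $x$ and a morphism $B_Q\to\bb$ such that the composite $\ba\to\bb$ is $p$. Here we use only isomorphisms that are the identity on $\ba$ and $\bb$.

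\begin{lemma}\label{lem:acyclic}
If $(p,x)$ has a relation divisor, then $C(p,x)$ is acyclic.
\end{lemma}

\begin{proof}
Choose a skeleton of $\FF$. Let $Y_q$ be the set of all the diagrams just described with $Q=\{1,\dots,q\}$ and with $B_I$ in the skeleton for $I\ne\varnothing$. No identifications are made, and $Y_0$ is a point. The formula for $d$ makes $\kk Y$ a complex.

We construct maps $s\colon Y_q\to Y_{q+1}$ with
\[
\partial_1s=\id,\qquad \partial_{i+1}s=s\partial_i .
\]
For $q=0$, choose a relation divisor. Let $q\ge1$ and $B\in Y_q$. By induction, the prescribed faces $B,s\partial_1B,\dots,s\partial_qB$ agree on their intersections. They form a diagram indexed by the proper subsets of $\{1,\dots,q+1\}$, with a cocone to $\bb$. Among the cocones through which this one factors, choose one whose arrow from $\ba$ has the least weight. It is minimal, and it completes the diagram to an element $sB\in Y_{q+1}$. Now $ds+sd=\id$, so $\kk Y$ is acyclic.

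The finite group $\prod_{I\neq\varnothing}\Aut(B_I)$ acts by conjugation on the diagrams with given objects $B_I$. Averaging over it commutes with each $\partial_i$, because the group of a diagram maps onto the group of a face. It also commutes with permutations of~$Q$. Antisymmetrisation over these permutations commutes with $d$. The composite of the two operators is an idempotent endomorphism of the complex $\kk Y$, and its image is isomorphic to $C(p,x)$. A direct summand of an acyclic complex is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
If $T$ is the class of $(p,x)$, then $A_G^T=C(p,x)_{\Aut(p,x)}$. For normal $T$ this is $\kk T$ in degree zero. Otherwise it is acyclic, by Lemma~\ref{lem:acyclic} and Maschke's theorem. So the homology of $A_G$ is $\cP(X)/(G)$.

To prove freeness, take a marked monomial $B$ and write $B_Q=(c_j)_j$. Taking preimages of the $c_j$ splits the whole cube as $B_I=\bigsqcup_jB_I^j$. The non-invertible component of the step $B_\varnothing\to B_{\{i\}}$ lies over exactly one $c_j$. This gives a partition $Q=\bigsqcup_jQ_j$, some of whose parts may be empty. We claim that
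\begin{equation}\label{eq:inv}
B^j_{I\cap Q_j}\longrightarrow B^j_I\quad\text{is invertible for all $I$ and $j$.}
\end{equation}
This is clear if $I\subset Q_j$, and it follows from (B1) if $|I|=1$. In the remaining case, argue by induction on $|I|$. For $J\subsetneq I$, the morphisms
\[
B^j_J\cong B^j_{J\cap Q_j}\longrightarrow B^j_{I\cap Q_j}
\]
form a cocone. The cocone $(B^j_J\to B^j_I)$ is obtained from it by composing with the morphism in~\eqref{eq:inv}. That morphism is therefore invertible by (B2).

The restriction of $B^j$ to the subsets of $Q_j$ is a critical marked monomial of colour $c_j$. By \eqref{eq:inv}, $B$ is canonically isomorphic to the product \eqref{eq:prod} of these restrictions along the operation $B_Q\to c$. This construction respects isomorphisms. Applied to a product of critical marked monomials, it returns the operation and the factors, up to canonical isomorphism. Hence \eqref{eq:prod} is an equivalence between two groupoids: that of operations with output $c$ carrying a critical marked monomial at each input, and that of all marked monomials of colour $c$. Taking the colimit of $\det Q$ over both and comparing with \eqref{eq:free} gives $\cP(W_G)\cong A_G$.
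\end{proof}

The first two components of $W_G$ are $\kk X$ and $\kk G$, in degrees $0$ and $1$.

\subsection{Comparison with inclusion--exclusion}

Following~\cite{Vallette}, call $\cP$ \emph{basic-set} if $rp=r'p$ implies $r=r'$ for morphisms of $\FF$. Assume this in the present subsection and the next one.

There is then at most one morphism between two factorisations $p=p''p'$ of a morphism~$p$. Their isomorphism classes, called \emph{decompositions}, form a poset $\Dec(p)$. Its least element $\hat0$ has $p'=\id$, and its greatest element $\hat1$ has $p''=\id$. The \emph{blocks} of a decomposition $u$ are the components of $p'$, and $|u|$ denotes the weight of $p'$. We have
\[
[\hat0,u]\cong\Dec(p'),\qquad[u,\hat1]\cong\Dec(p''),
\]
and $\Dec$ of a morphism is the product of the posets of its components. The function $|u|$ is strictly increasing, so below any upper bound of a set there is a minimal one. A marked monomial over $(p,x)$ is now a monotone map $I\mapsto B_I\in\Dec(p)$ in which $B_\varnothing=\hat0$, the $B_{\{i\}}$ are relation divisors, and every other $B_I$ is a minimal upper bound of the $B_J$ with $J\subsetneq I$.

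Let $\Div(p,x)\subset\Dec(p)$ be the set of relation divisors. The construction of~\cite{DK1}, read literally, gives the dg algebra
\[
E_G=\bigoplus_{[p,x]}\Lambda^\bullet\bigl(\kk\Div(p,x)\bigr)_{\Aut(p,x)}.
\]
Forgetting the $B_I$ with $|I|\ge2$ defines a morphism $A_G\to E_G$.

\begin{proposition}\label{prop:lattice}
If all the posets $\Dec(p)$ are lattices, then $A_G\cong E_G$. Otherwise there are $X$ and $G$ for which $E_G$ is not a free algebra.
\end{proposition}

\begin{proof}
In a lattice, $B_I$ must be the join of the $B_{\{i\}}$ with $i\in I$. So a marked monomial amounts to a family of relation divisors. A family with a repetition has an odd automorphism and vanishes. This proves the first statement.

Call a decomposition with exactly one non-invertible block a divisor. Each decomposition is a minimal upper bound of the divisors given by its non-invertible blocks. Hence, if all finite sets of divisors have joins, so do all pairs of decompositions. A bounded poset of finite height with joins is a lattice. Thus, if some $\Dec(p)$ is not a lattice, there is an operation $p$ and a finite set $S$ of divisors in $\Dec(p)$ with two distinct minimal upper bounds.

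Let $X$ be the free $\GG$-set on letters $x_i$, one for each input of $p$. Let $G$ consist of the $\GG$-orbits of the non-invertible blocks of the members of $S$, evaluated on these letters. Then $\Aut(p,x)$ is trivial, and $S$ defines a basis element of $E_G$. Each minimal upper bound of $S$ expresses it, up to sign, as a product of indecomposable basis elements. The two products have different blocks, so they are linearly independent in the free algebra on the indecomposable basis elements. The map from that free algebra to $E_G$ is therefore not injective.

If $E_G$ were free, this map would be injective. Indeed, it is bijective on indecomposables, so it would be bijective on the graded pieces of the filtration by weight of operations.
\end{proof}

\begin{example}\label{ex:dias}
Monomials of a free dialgebra~\cite{Loday} are words with one distinguished letter. A decomposition cuts the word into subwords and distinguishes a letter in each of them; the distinguished letter of the word must be among those. We have $u\le v$ if $u$ refines $v$ and all letters distinguished in $v$ are distinguished in~$u$. The type is basic-set.

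We indicate distinguished letters by hats, omitting them in one-letter subwords. For the word $\hat abce$, the divisors $a|\hat bc|e$ and $a|b\hat c|e$ have two minimal upper bounds, $\hat abc|e$ and $a|bc\hat e$. So $E_G$ is not free for the two relations $\hat bc=b\hat c=0$. The algebra $A_G$ keeps the two common multiples apart.
\end{example}

\subsection{Homology of monomial algebras}

The Quillen homology of $\cP(X)/(G)$ is graded by monomials. The monomials of weight zero contribute $\kk X$ in degree zero. For an upper set $U\subset\Dec(p)$, put
\[
h_q(U)=H_{q-1}\bigl(U,\,U\setminus\{\hat1\};\,\kk\bigr),
\]
the relative homology of the order complexes. This group is zero if $U$ is empty. Otherwise $U$ is contractible, and $h_q(U)=\widetilde H_{q-2}(U\setminus\{\hat1\})$.

\begin{theorem}\label{th:hom}
Let $\cP$ be basic-set, let $T=[p,x]$ have positive weight, and let $U\subset\Dec(p)$ be the upper set generated by the relation divisors. Then the $T$-component of $H^Q_q(\cP(X)/(G))$ is $h_q(U)_{\Aut(p,x)}$.
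\end{theorem}

\begin{proof}
Let $C^+$ be the quotient of $C(p,x)$ by its degree zero part. For $u\in U$, let $C_u\subset C^+$ be spanned by the branchings with $B_Q\le u$. The $T$-component of the complex of generators is the space of $\Aut(p,x)$-coinvariants of
\[
\overline C=C^+\Big/\sum_{u<\hat1}C_u .
\]
Consider the first quadrant bicomplex $K=\bigoplus C_{u_0}$, the sum being over all chains $u_0<\dots<u_r=\hat1$ in $U$. Its second differential is the alternating sum of the omissions of $u_0,\dots,u_{r-1}$.

By Lemma~\ref{lem:acyclic} applied to the first arrow of $u$, the homology of $C_u$ is $\kk$ in degree one. The identification is given by the differential to degree zero, so it is compatible with the inclusions. Hence $H_q(K)=h_q(U)$.

For the second differential, $K$ is a direct sum over the basis elements $B$ of $C^+$. The summand of $B$ is the relative chain complex of the pair $([B_Q,\hat1],\,[B_Q,\hat1))$. It is $\kk$ if $B_Q=\hat1$, and acyclic otherwise. Hence $H_q(K)=H_q(\overline C)$. Both identifications are equivariant, and taking coinvariants is exact.
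\end{proof}

\subsection{Resolutions for general relations}

We return to an arbitrary type. A \emph{monomial order} is a strict partial order on the monomials of each colour, without infinite decreasing sequences, for which every operation of $\cP$ is strictly increasing in each argument.

Given such an order, a \emph{deformation} of $\cP$ is a linear operad $\cO$ with the same spaces of operations as $\kk\cP$, the same actions of $\GG$ and of the symmetric groups, and the following property. If some operations have composite $r$ in $\cP$, then their composite in $\cO$ is $r$ plus a combination of operations $r'$ of the same weight with
\[
r'(T_1,\dots,T_n)<r(T_1,\dots,T_n)\quad\text{for all monomials }T_1,\dots,T_n.
\]
Both sides are evaluated in $\cP$. The basic case is $\cO=\kk\cP$. The free algebras $\cO(W)$ and $\cP(W)$ have the same underlying collection \eqref{eq:free}.

\begin{definition}
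Let $f\colon G\to\cO(X)$ be a $\GG$-equivariant map such that $f(g)$ is a combination of monomials smaller than $g$. Let $J$ be the ideal of $\cO(X)$ generated by the elements $g-f(g)$. These elements form a \emph{Gr\"obner basis} if the normal monomials are linearly independent modulo $J$.
\end{definition}

Suppose that the order is total and that no element of an ideal $J$ has a leading monomial of weight zero. Then $J$ has a Gr\"obner basis. Indeed, its leading monomials span an ideal of $\cP(X)$. Take for $G$ any $\GG$-stable set of monomials generating that ideal, and for $f(g)$ the normal form of $g$.

\begin{theorem}\label{th:main}
Let $\cP$ be any type and $\cO$ a deformation of it. Let $R=\cO(X)/J$ be an algebra with a Gr\"obner basis $\{g-f(g)\}_{g\in G}$. Then $R$ has a free resolution $(\cO(W_G),D)$ generated by the critical marked monomials. The differential takes the generator $g$ of degree one to $g-f(g)$, and $D-d$ strictly lowers underlying monomials.
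\end{theorem}

\begin{proof}
Identify $A=\cO(W_G)$ with $A_G$ as a collection. The \emph{support} of $z\in A$ is the finite set of monomials $T$ for which the component $z_T\in A^T_G$ is nonzero. Suppose that $D$ is a derivation for $\cO$, and that $D-d$ lowers underlying monomials on generators. Then it does so on all elements, by the definitions of a monomial order and of a deformation.

Define $D$ in degrees at most one as in the statement, so that $D(A_1)=J$. Suppose that $q\geq1$ and that $D$ is defined on the generators of degree at most $q$, with $D-d$ lowering and $D^2=0$. We first prove:

\smallskip
$(*)$ \emph{Let $L$ be a downward closed set of monomials, and let $z\in A_{q-1}$ be supported in $L$. Assume that $Dz=0$ if $q>1$, and that $z\in J$ if $q=1$. Then $z=Dy$ for some $y\in A_q$ supported in $L$.}
\smallskip

If $q>1$, take a maximal $T$ in the support of $z$. The $T$-component of $Dz$ is $dz_T$, so $dz_T=0$. By Theorem~\ref{th:mon}, $z_T=dy_T$ with $y_T\in A^T_G$. If $q=1$, take any non-normal $T$ in the support; again $z_T=dy_T$. In both cases $z-Dy_T$ satisfies the same assumptions as $z$. Its support is obtained by removing $T$ and changing only monomials smaller than $T$. This process terminates, since the multiset extension of a well-founded order is well-founded. For $q>1$ it ends at zero. For $q=1$ it ends at a combination of normal monomials lying in $J$, which is zero as well. This proves~$(*)$.

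Now let $w$ be a generator of degree $q+1$ with underlying monomial $T$. The element $z=Ddw=(D-d)dw$ is supported in $L=\{T':T'<T\}$ and satisfies the assumptions of $(*)$. Write $z=Dy_w$ with $y_w$ supported in $L$. Make these choices on a basis of generators, for one colour $c$ in each isomorphism class. Then average the map $w\mapsto y_w$ over the finite group $\GG(c,c)$, and transport it to the isomorphic colours. The map $Dd$ and the order are $\GG$-invariant, so both properties of $y_w$ persist. Put
\[
Dw=dw-y_w.
\]
Then $D-d$ is lowering and $D^2w=0$. Since $D^2$ is a derivation, it vanishes on the subalgebra generated in degrees at most $q+1$. This completes the induction.

Finally, $H_0(A,D)=\cO(X)/J$, and $(*)$ shows that there is no other homology.
\end{proof}

\begin{remark}
For associative algebras and shuffle operads, $\Dec(p)$ is the lattice of subsets of the gaps between letters, respectively of the internal edges. By Proposition~\ref{prop:lattice}, Theorems~\ref{th:mon} and~\ref{th:main} then become the resolutions of~\cite{DK1}.
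\end{remark}

\section{Applications}\label{sec:appl}

\subsection{The exact range of the PBW criterion}

A Gr\"obner basis is \emph{homogeneous} if each $f(g)$ has the same weight as $g$. The algebra and its Quillen homology are then weight graded. Such an algebra is \emph{Koszul} if $H_q^Q$ is concentrated in weight $q$ for all $q$. We say that $\cP$ is \emph{generated in weight one} if every morphism of $\FF$ is a composite of morphisms of weight at most one.

\begin{theorem}\label{th:pbw}
For a basic-set type $\cP$ generated in weight one, the following are equivalent.
\begin{itemize}
\item[(a)] For every operation $p$, each minimal upper bound of two elements of weight one in $\Dec(p)$ has weight at most two.
\item[(b)] If a $\cP$-algebra has a homogeneous Gr\"obner basis in weights at most $m$, then its homology $H_q^Q$ vanishes in weights greater than $qm$.
\item[(c)] Every $\cP$-algebra with a homogeneous Gr\"obner basis of weight one is Koszul.
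\end{itemize}
Under these conditions, \textup{(b)} and \textup{(c)} also hold for algebras over deformations of $\cP$.
\end{theorem}

Upper intervals of decomposition posets are again decomposition posets. So (a) says that these posets are totally semimodular in the sense of Bj\"orner and Wachs~\cite{BW}. The induction in Step~2 below is a poset form of the colon ideal argument of~\cite{ERT}.

\begin{proof}
Assume (a).

\emph{Step 1. Every minimal upper bound $z$ of $u,v\in\Dec(p)$ satisfies $|z|\le|u|+|v|$.} Choose chains
\[
\hat0=z_{00}<z_{10}<\dots<z_{k0}=u,\qquad \hat0=z_{00}<z_{01}<\dots<z_{0l}=v
\]
along which the weight grows by one. Inductively, let $z_{ij}\le z$ be a minimal upper bound of $z_{i-1,j}$ and $z_{i,j-1}$. We claim that the weight grows by at most one along each edge of this grid. Suppose this holds for the two edges leaving $z_{i-1,j-1}$. If one of them is an equality, the claim for the opposite edges is clear. Otherwise it follows from (a) applied to $[z_{i-1,j-1},\hat1]$. Hence $|z_{kl}|\le k+l$, and $z_{kl}=z$ by minimality.

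\emph{Step 2. If $p$ has weight $n>qm$, and an upper set $U\subset\Dec(p)$ is generated by elements of weight at most $m$, then $h_q(U)=0$.} We use induction on $q$; the case $q=0$ is trivial. Homology commutes with directed unions, so we may assume that $U$ is finitely generated, and use a second induction on the number of generators. The empty set has no homology. Write $U=U'\cup[u,\hat1]$, where $u$ is one generator and $U'$ is generated by the others. Since $n>m$, we have $u\neq\hat1$, so $h_\bullet([u,\hat1])=0$. The Mayer--Vietoris sequence gives an exact sequence
\[
h_q(U')\longrightarrow h_q(U)\longrightarrow h_{q-1}\bigl(U'\cap[u,\hat1]\bigr).
\]
The first term vanishes by the second induction. The interval $[u,\hat1]$ is the decomposition poset of an operation of weight $n-|u|>(q-1)m$. Its upper set $U'\cap[u,\hat1]$ is generated by minimal upper bounds of $u$ and generators of $U'$. By Step~1, these have weight at most $m$ within the interval. So the last term vanishes by the induction on $q$.

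\emph{Step 3.} By Theorem~\ref{th:hom}, Step~2 proves (b) for monomial algebras. For these algebras we also have $H_q^Q=0$ in weights $n<q$, since a chain in $\Dec(p)\setminus\{\hat0\}$ has at most $n$ elements. This gives (c) in the monomial case.

For a general homogeneous Gr\"obner basis, restrict the monomial order to pairs of equal weight and apply Theorem~\ref{th:main}. Then $D$ preserves weights, and its linear part is that of $d$ plus lowering terms. Suppose that $W_G$ has no homology in degree $q$ and weight $n$ for the linear part of~$d$. Eliminating maximal monomials from a cycle, as in the proof of $(*)$, shows that it has none for the linear part of $D$. Thus (a) implies (b) and (c), for all deformations of $\cP$.

Conversely, suppose that $u\ne v$ have weight one and have a minimal upper bound $z$ of weight $n>2$. The interval $[\hat0,z]$ is the product of the posets of the blocks of~$z$. By minimality, $u$ and $v$ lie in the same block, and all other blocks are invertible. Replace $p$ by that block, so that $\hat1$ is the only upper bound of $u$ and~$v$.

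Let $X$ be the free $\GG$-set on the inputs of $p$. Let $G$ consist of the orbits of the two monomials given by the non-invertible blocks of $u$ and $v$. Then $\Aut(p,x)$ is trivial. A step for $x$ is isomorphic to the first arrow of $u$ or of $v$. Since $\cP$ is basic-set, $u$ and $v$ are the only relation divisors. So $U\setminus\{\hat1\}$ is the disjoint union of $[u,\hat1)$ and $[v,\hat1)$, and $h_2(U)\neq0$. By Theorem~\ref{th:hom}, the algebra $\cP(X)/(G)$ has $H_2^Q\ne0$ in weight $n>2$. It violates both (b) and (c).
\end{proof}

The next bound does not require homogeneity.

\begin{corollary}\label{cor:finite}
Suppose that $\cP$ satisfies the conditions of Theorem~\ref{th:pbw}, and that the elements of $G$ have weight at most $m$. Then the generators of degree $q$ in Theorem~\ref{th:main} have weight at most $q!\,m$. If the decomposition posets are lattices, they have weight at most $qm$.
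\end{corollary}

\begin{proof}
Applying Step~1 repeatedly, we see that the weight of a minimal upper bound of finitely many elements is at most the sum of their weights. For $q\ge2$, the element $B_Q$ is a minimal upper bound of the $q$ elements $B_{Q\setminus\{i\}}$, which gives the first bound by induction. In a lattice, $B_Q$ is the join of the $q$ elements $B_{\{i\}}$.
\end{proof}

\subsection{Wheeled properads, modular operads, commutative algebras and dialgebras}

For wheeled properads and modular operads, a decomposition of a graph is determined by the set of internal edges placed inside the blocks, and this set is arbitrary. The posets are Boolean lattices, and (a) holds. There are finitely many graphs with a bounded number of edges on finitely many generators, so we obtain the following.

\begin{corollary}
A finitely generated wheeled properad or modular operad with a finite Gr\"obner basis has a free resolution with finitely many generators in each homological degree. If the Gr\"obner basis is homogeneous of weight one, then the wheeled properad or modular operad is Koszul.
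\end{corollary}

For commutative algebras, $\Dec(p)$ is the lattice of set partitions, which satisfies~(a). The generators are the connected hypergraphs of relations on the letters of a monomial, taken modulo symmetries. This is a precise form of a remark in~\cite{DK1}, and (c) recovers Fr\"oberg's theorem~\cite{Froberg}.

Dialgebras satisfy (a) too. Let $u\ne v$ have weight one, so that each joins a pair of adjacent letters, and let $z$ be an upper bound. We exhibit an upper bound of weight two below $z$.
\begin{itemize}
\item[-] If the pairs are disjoint, join both.
\item[-] If they share one letter, join the three letters. If one of them is distinguished in $z$, distinguish it. Otherwise distinguish a letter that is distinguished in both $u$ and $v$. It exists because each of them distinguishes two of the three letters.
\item[-] If the pairs coincide, then the subword of $z$ containing the pair has its distinguished letter outside the pair. Add to the pair the adjacent letter on that side, and distinguish it.
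\end{itemize}
So the PBW criterion and Corollary~\ref{cor:finite} hold for dialgebras, despite Example~\ref{ex:dias}.

\subsection{Properads and PROPs}

A decomposition of a directed acyclic graph is a partition of its vertices such that collapsing the parts creates no directed cycle. For properads, the parts must also be connected. The common refinement of two such partitions creates no directed cycle either, and this persists when its parts are split into connected components. So the finite posets $\Dec(p)$ have meets, and are lattices.

By Proposition~\ref{prop:lattice} and Theorem~\ref{th:main}, a properad or PROP with a Gr\"obner basis, in any weights, has an inclusion--exclusion resolution. Its generators are the monomials with a set of relation divisors such that the only decomposition keeping each of these divisors inside a block is $\hat1$. Unlike in the case of trees, the divisors need neither overlap nor cover the graph.

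For properads the homology has a geometric description. Let $T$ be a monomial with at least two vertices. Its \emph{order polytope} consists of the real functions $\phi$ on the vertices, taken modulo constants, such that the increments of $\phi$ along the internal edges are non-negative and sum to $1$. The non-empty faces correspond to the decompositions $u\ne\hat1$, with the order reversed: the face $F_u$ consists of the functions constant on the blocks of $u$ \cite{Stanley,Galashin}. Put $F_{\hat1}=\varnothing$. The order complex of $U\setminus\{\hat1\}$ is the barycentric subdivision of a union of faces, and Theorem~\ref{th:hom} takes the following form.

\begin{corollary}
For a monomial properad and a non-normal monomial $T=[p,x]$, the $T$-component of $H^Q_q$ is
\[
\widetilde H_{q-2}\Bigl(\bigcup_{u\in\Div(p,x)}F_u\Bigr)_{\Aut(p,x)}.
\]
\end{corollary}

\begin{example}
Condition (a) fails for properads, and so does the finiteness of the resolution. Take a product $\mu$ and a coproduct $\delta$ without symmetries. Impose one relation: the graph joining the first output of $\delta$ to the first input of $\mu$ by a single edge is zero.

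Take two copies $(\delta_1,\mu_1)$ and $(\delta_2,\mu_2)$ of this graph. Join the second output of $\delta_2$ to the second input of $\mu_1$. Join the second output of $\delta_1$ to the second input of $\mu_2$ through a chain of $k\ge0$ further products, each entered by its second input. The resulting monomial has exactly two relation divisors. Collapsing both creates a directed cycle through all vertices, so their join is $\hat1$. The two faces are non-empty and disjoint, and $H_2^Q\ne0$ in weight $k+3$ for every $k$. Related phenomena are known in the rewriting of string diagrams \cite{GM1,BGKSZ}.
\end{example}

\subsection{Pre-Lie algebras}

The pre-Lie operad has a basis of rooted trees with labelled vertices~\cite{CL1}. To compose, one substitutes a tree for each vertex $v$ and sums over all ways to attach the roots of the trees substituted for the children of $v$ to the tree substituted for $v$. Keeping only the term in which they are all attached to its root gives the set operad $\NAP$ of~\cite{Livernet}. It is a basic-set type, with the number of edges as weight. It is generated by the product that grafts the second tree onto the root of the first.

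A decomposition of a tree is given by the set of edges inside its blocks. The sets that occur are those which contain, with each edge, all edges descending from it. So $\Dec(p)$ is a distributive lattice (compare~\cite{CL2}), the join is the union, and (a) holds. A relation divisor is a vertex together with some of its full branches, forming a tree from $G$.

Let $X$ be finite and totally ordered. We order the trees labelled by $X$ recursively, using the following rules in turn.
\begin{itemize}
\item[-] A tree with fewer vertices is smaller.
\item[-] A tree with a larger sum of depths of vertices is smaller.
\item[-] Compare the labels of the roots, and then the multisets of branches at the roots.
\end{itemize}
This is a total order, and it is well-founded because there are finitely many trees of each size. Grafting $T'$ onto the root of $T$ adds the numbers of vertices. It adds the sums of depths and the number of vertices of $T'$, and it adds $T'$ to the multiset of branches. So grafting is strictly increasing in both arguments, and we have a monomial order.

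In every other term of a pre-Lie composite, each vertex is at least as deep as in the $\NAP$ composite, and some vertex is deeper. After substituting any monomials, the sum of depths is therefore larger. Hence the pre-Lie operad is a deformation of $\NAP$. The order being total, every pre-Lie algebra generated by a linearly independent finite set $X$ has a Gr\"obner basis; bases of this kind were first studied in~\cite{BCL}. Theorems~\ref{th:main} and~\ref{th:pbw}, Proposition~\ref{prop:lattice} and Corollary~\ref{cor:finite} now give the following.

\begin{corollary}
A finitely generated pre-Lie algebra with a Gr\"obner basis has a free dg pre-Lie resolution whose generators of degree $q$ are the $X$-labelled rooted trees with an ordered set of $q$ relation divisors covering all edges, modulo isomorphisms and signs of reorderings. If the Gr\"obner basis is finite, there are finitely many generators in each degree. If it is homogeneous and quadratic, the algebra is Koszul.
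\end{corollary}

\begin{thebibliography}{99}

\bibitem{Anick} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. 277 (1983), 323--341.

\bibitem{BCL} L. A. Bokut, Y. Chen and Y. Li, \emph{Gr\"obner--Shirshov bases for Vinberg--Koszul--Gerstenhaber right-symmetric algebras}, J. Math. Sci. 166 (2010), 603--612.

\bibitem{BGKSZ} F. Bonchi, F. Gadducci, A. Kissinger, P. Soboci\'nski and F. Zanasi, \emph{String diagram rewrite theory III: confluence with and without Frobenius}, arXiv:2109.06049.

\bibitem{CL1} F. Chapoton and M. Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001), 395--408.

\bibitem{CL2} F. Chapoton and M. Livernet, \emph{Relating two Hopf algebras built from an operad}, Int. Math. Res. Not. (2007).

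\bibitem{DL} P. Dehornoy and Y. Lafont, \emph{Homology of Gaussian groups}, Ann. Inst. Fourier 53 (2003), 489--540.

\bibitem{DK1} V. Dotsenko and A. Khoroshkin, \emph{Free resolutions via Gr\"obner bases}, arXiv:0912.4895.

\bibitem{DK2} V. Dotsenko and A. Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013), 707--747.

\bibitem{DT} V. Dotsenko and P. Tamaroff, \emph{Tangent complexes and the Diamond Lemma}, arXiv:2010.14792.

\bibitem{ERT} D. Eisenbud, A. Reeves and B. Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994), 168--187.

\bibitem{Froberg} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem{Galashin} P. Galashin, \emph{$P$-associahedra}, Selecta Math. 30 (2024).

\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. 6 (1999), 521--532.

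\bibitem{GHM} Y. Guiraud, E. Hoffbeck and P. Malbos, \emph{Convergent presentations and polygraphic resolutions of associative algebras}, arXiv:1406.0815.

\bibitem{GM1} Y. Guiraud and P. Malbos, \emph{Higher-dimensional categories with finite derivation type}, Theory Appl. Categ. 22 (2009), 420--478.

\bibitem{GM2} Y. Guiraud and P. Malbos, \emph{Higher-dimensional normalisation strategies for acyclicity}, arXiv:1011.0558.

\bibitem{Hinich} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015), 879--926.

\bibitem{Hoffbeck} E. Hoffbeck, \emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads}, Manuscripta Math. 131 (2010), 87--110.

\bibitem{KW} R. M. Kaufmann and B. C. Ward, \emph{Feynman categories}, Ast\'erisque 387 (2017).

\bibitem{Kh1} A. Khoroshkin, \emph{Input/output coloring and Gr\"obner basis for dioperads}, arXiv:2602.20069.

\bibitem{Kh2} A. Khoroshkin, \emph{The properad of quadratic Poisson structures is Koszul}, arXiv:2601.13921.

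\bibitem{LM} Z. Liu and P. Malbos, \emph{Polygraphic resolutions for operated algebras}, arXiv:2502.16304.

\bibitem{Livernet} M. Livernet, \emph{A rigidity theorem for pre-Lie algebras}, J. Pure Appl. Algebra 207 (2006), 1--18.

\bibitem{Loday} J.-L. Loday, \emph{Dialgebras}, in: Dialgebras and related operads, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{MR} P. Malbos and I. Ren, \emph{Shuffle polygraphic resolutions for operads}, arXiv:2012.15718.

\bibitem{MY} M. M\'endez and J. Yang, \emph{M\"obius species}, Adv. Math. 85 (1991), 83--128.

\bibitem{Priddy} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{Stanley} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem{Tamaroff} P. Tamaroff, \emph{Minimal models for monomial algebras}, arXiv:1804.01435.

\bibitem{Vallette} B. Vallette, \emph{Homology of generalized partition posets}, J. Pure Appl. Algebra 208 (2007), 699--725.

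\end{thebibliography}

\end{document}
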